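\documentclass{article}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Fact, sibling=theorem]{fact}
\declaretheorem[name=Remark, numbered=no, style=remark]{remark}

\newcommand{\Cov}{\textup{Cov}}
\newcommand{\E}{\mathbb{E}}

\title{A Simple $4.48$-Approximation Algorithm for\\ Generalized Min Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{generalized min sum set cover} (GMSSC), each edge $e$ of a hypergraph has a requirement $k_e$. An ordering of the vertices pays, for every edge $e$, the position of the $k_e$-th vertex of $e$, and we seek the cheapest ordering. Bhangale and Zhang recently obtained a $4.509$-approximation through a delicate analysis of the kernel rounding algorithm of Bansal, Batra, Farhadi, and Tetali.

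We give a short proof of their theorem, with the slightly better ratio $4.48$. We keep the linear program and the rounding scheme but use a different kernel. The analysis then needs only Jensen's inequality, a simple lower-tail bound derived from the classical median theorem for Bernoulli sums, and one explicit integral.
\end{abstract}

\section{Introduction}

This paper concerns the second of the following two ordering problems.

\subparagraph*{Min Sum Set Cover Problem:} An instance of min sum set cover (MSSC) is a hypergraph $H=(V,E)$ on $n$ vertices. A solution places the vertices in positions $1,\dots,n$, and each edge pays the position of its first vertex. Feige, Lov\'asz, and Tetali~\cite{FLT} showed that the greedy algorithm comes within a factor $4$ of the minimum total payment, and that every smaller constant factor is NP-hard to achieve.

\subparagraph*{Generalized Min Sum Set Cover Problem:} In GMSSC, each edge also comes with an integer $1\le k_e\le |e|$. Its payment in an ordering $\sigma$ is its \emph{cover time} $\Cov_\sigma(e)$, the position of the $k_e$-th vertex of $e$. Azar, Gamzu, and Yin~\cite{AGY} posed the problem and obtained a logarithmic ratio. The first constant ratio, $485$, is due to Bansal, Gupta, and Krishnaswamy~\cite{BGK}, whose linear program (LP) uses the knapsack cover (KC) inequalities of~\cite{CFLP}. The constant was lowered to $28$ by Skutella and Williamson~\cite{SW}, to $12.4$ by Im, Sviridenko, and van der Zwaan~\cite{ISZ}, to $4.642$ by Bansal, Batra, Farhadi, and Tetali~\cite{BBFT}, and to $4.509$ by Bhangale and Zhang~\cite{BZ}. The hardness threshold $4$ carries over from MSSC.

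\subsection{Our Results}

We prove the main theorem of~\cite{BZ} in a slightly stronger form.

\begin{restatable}{theorem}{main}
\label{thm:main}
GMSSC has a randomized polynomial-time algorithm whose expected cost is at most $4.48$ times the optimum. In particular, it has a $4.509$-approximation algorithm.
\end{restatable}

As in~\cite{BBFT,BZ}, the guarantee holds edge by edge against the LP. Those two papers analyze the same kernel, and~\cite{BBFT} identifies $4.509$ as the limit of that approach. Our kernel is different, so this limit does not apply. The only outside result in our analysis is the median theorem of Jogdeo and Samuels~\cite{JS}, stated as Fact~\ref{fact:median}.

\subsection{Techniques}

The framework is that of~\cite{BBFT}. A \emph{kernel} turns the LP solution into an increasing quantity $z_v(t)$ for each vertex $v$, and $v$ is released when $z_v(t)$ reaches an independent uniform threshold. For a fixed edge, the KC inequalities supply a \emph{level} $\gamma$ at each time. Once the surely released vertices are set aside, the expected number of other released vertices of the edge is at least $\gamma$ times the remaining requirement. One waits until $\gamma\ge1$ and from then on applies a lower-tail bound.

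To reach $4.509$ with the kernel of~\cite{BBFT}, the analysis of~\cite{BZ} follows the remaining requirement as it drops, uses a separate tail bound for each of its values, and carries slack in the KC inequalities from one drop to the next. It also solves an optimization problem to find the worst LP solution. Three changes let us omit these steps.

First, we describe the kernel by a function $g$: LP mass in slot $s$ contributes to $z_v(t)$ with weight $g(s/t)$. When $g$ is convex, Jensen's inequality shows at once that an edge of LP cost $c$ has level at least $g(c/t)$. This replaces the optimization problem.

Second, we choose $g$ differently. The kernel of~\cite{BBFT} corresponds to a logarithmic $g$, and the kernel designed in~\cite{BZ} for the special case $k_e=|e|$ corresponds to a linear one. We join the two shapes, following a logarithm and then its tangent line. For the same total load, this kernel reaches level $1$ at about the same time as the logarithmic one, but reaches level $2$ sooner.

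Third, this gain lets us use a single tail bound for all values of the remaining requirement, so each time $t$ is treated on its own. The bound follows from the median theorem by exponential tilting, the standard change of measure from large deviations.

\subsection{Organization}

Section~\ref{sec:gmssc} gives the LP, the algorithm, and the proof of Theorem~\ref{thm:main}. The tail bound used there is proved in Section~\ref{sec:tail}.

\section{Generalized Min Sum Set Cover}
\label{sec:gmssc}

\subsection{Linear Program}

We use the relaxation of~\cite{BGK} in the following form. For a slot $s\in[n]$, the variable $x_{v,s}\ge0$ indicates that $v$ is placed in slot $s$, and $y_{e,s}\ge0$ indicates that $e$ has cover time $s$. Write $x_{v,\le s}$ and $y_{e,\le s}$ for the prefix sums, and let $c_x(e)=\sum_s s\,y_{e,s}$.
\begin{alignat}{2}
\text{Minimize}\quad&\sum_e c_x(e)\quad\text{s.t.}\notag\\
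&\sum_s x_{v,s}=1,\quad \sum_s y_{e,s}=1, &\quad&\forall v,e,\label{eq:unit}\\
&\sum_v x_{v,s}\le1, &&\forall s,\label{eq:slot}\\
&\sum_{v\in e\setminus S}x_{v,\le s}\ge(k_e-|S|)\,y_{e,\le s}, &&\forall e,s,\ S\subseteq e,\ |S|<k_e.\label{eq:kc}
\end{alignat}
Every ordering gives a feasible solution of the same cost. For fixed $e$, $s$, and $|S|$, the tightest KC inequality~\eqref{eq:kc} puts in $S$ the vertices with the largest $x_{v,\le s}$. Hence the ellipsoid method solves the LP in polynomial time.

\subsection{Rounding algorithm}

Our kernel is
\[
g(\xi)=\begin{cases}
2-2\ln\xi, & 0<\xi\le1,\\
4-2\xi, & 1\le\xi\le2,\\
0, & \xi\ge2.
\end{cases}
\]
It is continuous, nonnegative, nonincreasing, and convex. Moreover, $g(3/2)=1$ and $\int_0^\infty g=4+1=5$. For each vertex $v$ and real time $t>0$, let
\begin{equation}\label{eq:z}
z_v(t)=\sum_{s=1}^n g(s/t)\,x_{v,s}.
\end{equation}
The function $z_v$ is continuous and nondecreasing, with $z_v(1/2)=0$ and $z_v(n)\ge2$.

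\begin{algorithm}[ht]
\caption{The rounding scheme of~\cite{BBFT}, with kernel $g$}
\label{alg:round}
\begin{algorithmic}
\State Solve the LP and define $z_v$ by~\eqref{eq:z}.
\For{$v\in V$}
\State Draw $\alpha_v$ uniformly from $(0,1]$, independently of the other vertices.
\State Set the \emph{release time} $\tau_v\gets\min\{t: z_v(t)\ge\alpha_v\}$.
\EndFor
\State \Return the ordering $\sigma$ by increasing $\tau_v$, with ties broken arbitrarily.
\end{algorithmic}
\end{algorithm}

The release times are independent, and $\Pr[\tau_v\le t]=\min\{1,z_v(t)\}$.

\subsection{Analysis}

Fix an edge $e$, and write $k=k_e$ and $c=c_x(e)$. The following lemma contains all that we need from the LP.

\begin{lemma}\label{lem:kernel}
For every $t>0$ and every $S\subseteq e$ with $|S|<k$,
\[
\text{\textup{(a)}}\quad\sum_{v\in V}z_v(t)\le5t,
\qquad\qquad
\text{\textup{(b)}}\quad\sum_{v\in e\setminus S}z_v(t)\ge(k-|S|)\,g(c/t).
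\]
\end{lemma}

\begin{proof}
By~\eqref{eq:slot} and the monotonicity of $g$, the sum in (a) is at most $\sum_{s=1}^n g(s/t)\le\int_0^\infty g(s/t)\,ds=5t$.

For (b), multiply~\eqref{eq:kc} by $g(s/t)-g((s+1)/t)\ge0$ when $s<n$, and by $g(n/t)\ge0$ when $s=n$. Summing over $s$ gives
\[
\sum_{v\in e\setminus S}z_v(t)\ge(k-|S|)\sum_s g(s/t)\,y_{e,s}.
\]
By~\eqref{eq:unit}, the numbers $y_{e,s}$ form a probability distribution with mean $c$. Since $g$ is convex, Jensen's inequality shows that the last sum is at least $g(c/t)$.
\end{proof}

We combine part (b) with the following bound, proved in Section~\ref{sec:tail}.

\begin{restatable}{theorem}{tail}
\label{thm:tail}
Let $N$ be a finite sum of independent Bernoulli variables. If $\E[N]\ge j\gamma$ for an integer $j\ge1$ and a real $\gamma\ge1$, then
\[
\Pr[N<j]\le P(\gamma):=\begin{cases}
\frac{\gamma}{2}\exp(2-2\gamma), & 1\le\gamma\le2,\\
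\exp(-\gamma), & \gamma\ge2.
\end{cases}
\]
\end{restatable}

Let $\Cov_\tau(e)$ be the $k$-th smallest release time among the vertices of $e$. The level $g(c/t)$ is at least $1$ exactly when $t\ge2c/3$, so we define
\[
T=\max\{\Cov_\tau(e),\,2c/3\}\qquad\text{and}\qquad c_z(e)=\E[T].
\]

\begin{lemma}\label{lem:tentative}
$c_z(e)\le0.895\,c_x(e)$.
\end{lemma}

\begin{proof}
We first show that $\Pr[T>t]\le P(g(c/t))$ for $t\ge2c/3$. The vertices of $S=\{v\in e:z_v(t)\ge1\}$ are surely released by time $t$, so the probability is zero if $|S|\ge k$. Otherwise, let $j=k-|S|$, and let $N$ count the vertices of $e\setminus S$ released by time $t$. Then $T>t$ exactly when $N<j$. By Lemma~\ref{lem:kernel}(b),
\[
\E[N]=\sum_{v\in e\setminus S}z_v(t)\ge j\,g(c/t),
\]
and Theorem~\ref{thm:tail} gives the claimed bound.

Now integrate over $t=cu$. We have $g(1/u)=4-2/u\in[1,2]$ for $2/3\le u\le1$, and $g(1/u)=2+2\ln u$ for $u\ge1$. Therefore
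\[
\frac{\E[T]}{c}\le\frac23+\int_{2/3}^1P(4-2/u)\,du+\int_1^\infty\frac{\exp(-2)}{u^2}\,du.
\]
The last integral equals $\exp(-2)$. On $[1,2]$, the function $P$ is decreasing and convex, because $P'(\gamma)=(\frac12-\gamma)\exp(2-2\gamma)$ and $P''(\gamma)=2(\gamma-1)\exp(2-2\gamma)$. As $4-2/u$ is concave, the first integrand is convex in $u$, so the trapezoid rule overestimates its integral. At $u=\frac23,\frac45,1$ its values are $\frac12$, $\frac34\exp(-1)$, $\exp(-2)$. Hence
\[
\frac{\E[T]}{c}\le\frac23+\frac{\frac12+\frac34\exp(-1)}{15}+\frac{\frac34\exp(-1)+\exp(-2)}{10}+\exp(-2)=0.8948\ldots\qedhere
\]
\end{proof}

The next lemma adapts the counting argument that~\cite{BBFT} uses for the case $k_e=|e|$.

\begin{lemma}\label{lem:final}
$\E[\Cov_\sigma(e)]\le5\,c_z(e)$.
\end{lemma}

\begin{proof}
The first $\Cov_\sigma(e)$ positions of $\sigma$ hold exactly $k$ vertices of $e$, together with some vertices $v\notin e$ that have $\tau_v\le T$. Condition on $(\alpha_v)_{v\in e}$. This fixes $T$ and does not affect the other release times. Since $T\ge2c/3$, Lemma~\ref{lem:kernel}(b) with $S=\emptyset$ gives $k\le\sum_{v\in e}z_v(T)$. Thus, by Lemma~\ref{lem:kernel}(a),
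\[
\E\big[\Cov_\sigma(e)\mid(\alpha_v)_{v\in e}\big]\le k+\sum_{v\notin e}z_v(T)\le\sum_{v\in V}z_v(T)\le5T.
\]
Taking expectations completes the proof.
\end{proof}

\main*

\begin{proof}
Lemmas~\ref{lem:tentative} and~\ref{lem:final} give $\E[\Cov_\sigma(e)]\le4.475\,c_x(e)$ for every edge, and $\sum_e c_x(e)$ is at most the optimum. The margin between $4.475$ and $4.48$ pays for finite precision, as the following remark shows.
\end{proof}

\begin{remark}
To implement Algorithm~\ref{alg:round}, round each $\tau_v\in[1/2,n]$ up to an integer power of $1.001$ before sorting. The proof of Lemma~\ref{lem:final} then applies with $1.001\,T$ in place of $T$, and the ratio stays below $4.4795$. Each rounded time is determined by $O(\log n)$ comparisons of $\alpha_v$ with values of $z_v$. With $O(\log n)$ bits of precision, all comparisons are decided except with probability $10^{-4}/n$. In that event we output any ordering, which adds at most $10^{-4}\le10^{-4}c_x(e)$ to the expected cost of each edge.
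\end{remark}

\section{A Tail Bound for the Sum of Bernoulli Random Variables}
\label{sec:tail}

We use the classical fact that an integer mean of a Bernoulli sum is also a median.

\begin{fact}[Jogdeo and Samuels~{\cite[Section 3]{JS}}]\label{fact:median}
If a finite sum $M$ of independent, not necessarily identically distributed, Bernoulli variables has integer mean $j$, then $\Pr[M<j]\le1/2$.
\end{fact}

The conclusion also holds when $\E[M]\ge j$: lowering the success probabilities until the mean is $j$ can only increase $\Pr[M<j]$.

\tail*

\begin{proof}
The ratio of $\frac\gamma2\exp(2-2\gamma)$ to $\exp(-\gamma)$ is $\frac\gamma2\exp(2-\gamma)$, which decreases on $[1,\infty)$ and equals $1$ at $\gamma=2$. So $P(\gamma)$ is the larger of these two expressions, and it suffices to bound $\Pr[N<j]$ by either one. Let $p_v$ be the success probabilities. If $j=1$, then $\Pr[N<1]=\prod_v(1-p_v)\le\exp(-\gamma)$.

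Suppose that $j\ge2$. Set
\[
w_v=1-p_v+p_v/\gamma\in(0,1]\qquad\text{and}\qquad q_v=\frac{p_v}{\gamma w_v}\in[0,1],
\]
and let $M$ be a sum of independent Bernoulli variables with success probabilities $q_v$. Since $q_v\ge p_v/\gamma$, we have $\E[M]\ge j$, and so $\Pr[M<j]\le1/2$ by Fact~\ref{fact:median}. The identities $p_v=\gamma w_vq_v$ and $1-p_v=w_v(1-q_v)$ give, for every $i$,
\[
\Pr[N=i]=\gamma^i\,\Pr[M=i]\prod_vw_v.
\]
Also, $\prod_vw_v\le\exp\big(-(1-1/\gamma)\E[N]\big)\le\exp(j-j\gamma)$. Summing over $i\le j-1$, we obtain
\[
\Pr[N<j]\le\frac{\gamma^{j-1}}{2}\exp(j-j\gamma)=\frac\gamma2\exp(2-2\gamma)\,\big(\gamma\exp(1-\gamma)\big)^{j-2}.
\]
The last factor is at most $1$, because $\gamma\le\exp(\gamma-1)$.
\end{proof}

\end{document}
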